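\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\lo}{{\mathrm{low}}}
\newcommand{\hi}{{\mathrm{high}}}
\newcommand{\Su}{\mathsf S_{\mathsf u}}
\newcommand{\Sd}{\mathsf S_{\mathsf d}}
\newcommand{\Au}{\mathsf A_{\mathsf u}}
\newcommand{\Ad}{\mathsf A_{\mathsf d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\title[Tunneling along a magnetic edge]{Tunneling along a curved magnetic edge:\\ a proof by quadratic forms}
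\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semi-classical Laplacian in the plane with a magnetic field that takes two values of opposite sign, separated by a smooth closed curve with an axis of symmetry and two points of maximal curvature. Fournais, Helffer and Kachmar computed the exponentially small gap between its first two eigenvalues by pseudo-differential methods. We prove their formula, with a sharper remainder, using quadratic forms and Fourier series instead. The optimal tangential decay comes from Agmon's identity with a corrected test function.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the magnetic Laplacian in $L^2(\R^2)$,
\begin{equation}\label{eq:P}
\mathcal P_h=(-ih\nabla-\mathbf A)^2,\qquad \mathbf A\in H^1_{\rm loc}(\R^2;\R^2),\quad h\to0_+,
\end{equation}
when the field $B=\operatorname{curl}\mathbf A$ equals $1$ inside a smooth closed curve $\Gamma$, the \emph{magnetic edge}, and equals a constant $a\in(-1,0)$ outside. The low energy states live in a layer of width $h^{1/2}$ around $\Gamma$. Within this layer they gather at the points where the curvature is largest \cite{AK,AHK}. The same picture was found earlier for the Neumann problem with a constant field \cite{BS,HM,FH}.

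If $\Gamma$ is symmetric and has two such points, the first two eigenvalues are exponentially close:
\[
\lambda_2(h)-\lambda_1(h)=\cO\big(h^{13/8}e^{-\mathsf S/h^{1/4}}\big),
\]
where $\mathsf S$ is an Agmon distance along $\Gamma$. The leading term of such a gap was determined by Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR} for the Neumann problem. Fournais, Helffer and Kachmar \cite{FHK} adapted their argument to the magnetic edge.

Both papers follow the scheme of Helffer and Sj\"ostrand \cite{HS}: WKB expansions in one well, optimal decay estimates, and an interaction matrix. The hard step is the second one. There, the exponentially conjugated operator is treated as a pseudo-differential operator with an operator-valued symbol. One truncates the frequency, builds a parametrix for a Grushin problem, applies the Fefferman--Phong inequality, and then removes the truncation. The later work on this type of tunneling that we know of uses the same method \cite{Ab} or quotes its estimates \cite{HKS}. Related microlocal arguments appear in \cite{FHKR,DR}.

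We give a complete proof of the main result of \cite{FHK} (Theorem~\ref{thm:main} below) without microlocal analysis. Put $\eps=h^{1/4}$. The proof rests on two observations.

The first is a choice of normal coordinate. If it is the \emph{area} swept out from $\Gamma$ rather than the distance to $\Gamma$, then the measure and the magnetic potential are exactly those of a straight edge. The curvature only changes the metric, and this change is uniformly small in a fixed tube. So the quadratic form can be compared with the flat one at all frequencies at once.

The second concerns the decay along $\Gamma$. After rescaling, the effective operator is $c\,\eps^2(-\eps^2\partial_s^2+V)$, where $c=1-4J<1$ and $J>0$ comes from second order perturbation theory in the normal variable. With a weight $e^{\rho(s)/\eps}$, the usual Agmon identity produces the potential $cV-\rho'^2$, whereas the optimal rate requires $c(V-\rho'^2)$. The missing term is $4J\rho'^2$. To see where it goes, note that the normal profile of the weighted eigenfunction is not the flat ground state $\phi$. It is close to $\phi-2i\eps\rho'\psi$, for an explicit real function $\psi$, while the adjoint problem has the profile $\phi+2i\eps\rho'\psi$. We therefore test the equation against a function in which the sign of this correction is reversed. The result is a difference of two squares, formula \eqref{eq:squares}, and it contains the missing term.

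The overall scheme is still that of \cite{HS}, and the WKB Ansatz is that of \cite{BHRwkb,FHK}. Adding a corrector to a test function is a familiar idea in homogenization \cite{Ev} and in hypocoercivity \cite{DMS}, and area coordinates are an instance of Darboux coordinates. As far as we know, neither has been used for this problem. Apart from textbook spectral theory, the only result we quote is Theorem~\ref{thm:AK} on the one-dimensional model, which is already needed to state the formula.

\subsection*{Organisation}
Section~\ref{sec:steps} recalls the flat model and states the theorem. In Section~\ref{sec:red} we pass to a cylinder and prove a lower bound for the quadratic form. Section~\ref{sec:WKB} treats the single well and the WKB solution, and Section~\ref{sec:Agmon} the tangential estimate. The gap is computed in Section~\ref{sec:IM}. An appendix contains two facts about the flat model.

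\section{Magnetic steps}\label{sec:steps}

We write $D=-i\partial$. Inner products are linear in the first argument, and $\langle\cdot,\cdot\rangle_y$ is that of $L^2(\R_y)$. The letters $C$ and $\kappa$ denote positive constants independent of $h$, and $h$ is always small enough.

\subsection{The flat edge}
Fix $a\in(-1,0)$ and let $b(y)=\mathbf 1_{y>0}+a\mathbf 1_{y<0}$. For $\xi\in\R$, let $\mu_a(\xi)$ be the lowest eigenvalue of $D_y^2+(\xi+b(y)y)^2$ in $L^2(\R)$. It is simple and depends analytically on $\xi$.

\begin{theorem}[Assaad--Kachmar {\cite[Thm.~1.1 and Sec.~3.1]{AK}}]\label{thm:AK}
The function $\mu_a$ tends to $|a|$ at $-\infty$ and to $+\infty$ at $+\infty$. It attains its minimum $\beta_a$ at a single point $\zeta_a$, and
\[
\beta_a<|a|,\qquad \zeta_a<0,\qquad \mu_a''(\zeta_a)>0.
\]
The positive normalized ground state $\phi_a$ at $\xi=\zeta_a$ satisfies $\phi_a'(0)<0$.
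\end{theorem}

We drop the index $a$ from $\mu,\beta,\zeta,\phi$, and set
\[
c=\tfrac12\mu''(\zeta)>0,\qquad M=\tfrac13\Big(\frac1a-1\Big)\zeta\,\phi(0)\phi'(0)<0 .
\]
(The constant $M$ is called $M_3(a)$ in \cite{AK,FHK}.) Let
\[
X=\zeta+b(y)y,\qquad H=D_y^2+X^2-\beta\geq0,\qquad W=2(yX^2-D_y\,y\,D_y).
\]
Let $\mathfrak R$ be the inverse of $H$ on $\phi^\perp$, extended by $\mathfrak R\phi=0$, and let $\psi=\mathfrak R(X\phi)$. This is a real function orthogonal to $\phi$. First and second order perturbation theory for $H+2\xi X+\xi^2$ give
\begin{equation}\label{eq:flat}
\langle X\phi,\phi\rangle_y=0,\qquad c=1-4J,\qquad
J:=\langle X\phi,\psi\rangle_y=\langle H\psi,\psi\rangle_y>0 .
\end{equation}
Let $\mathcal S$ be the space of functions that are $C^1$ on $\R$ and of Schwartz class on each closed half-line. We check in the appendix that $\phi,\psi\in\mathcal S$ and that
\begin{equation}\label{eq:M}
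\langle W\phi,\phi\rangle_y=2\int_\R y\,(X^2\phi^2-\phi'^2)\,dy=M .
\end{equation}

\subsection{Symmetric edge and tunneling}
Let $\Omega_1\subset\R^2$ be a bounded simply connected open set with $C^\infty$ boundary $\Gamma$ of length $2L$, and let
\[
B=\mathbf 1_{\Omega_1}+a\mathbf 1_{\R^2\setminus\Omega_1}.
\]

\begin{assumption}\label{ass}
The set $\Omega_1$ is symmetric about the vertical axis. The curvature $k$ of $\Gamma$ attains its maximum $k_{\max}$ at exactly two points, which are off the axis and mirror images of each other. Both maxima are non-degenerate.
\end{assumption}

We parametrize $\Gamma$ counterclockwise by arc-length $s$, starting from its upper point on the axis. Then $k$ is even and $2L$-periodic, with maxima at $s_\ell\in(0,L)$ and $s_r=-s_\ell$. Define
\[
V(s)=\frac Mc\big(k(s)-k_{\max}\big)\geq0,\qquad g=\big(V''(s_r)/2\big)^{1/2},
\]
the Agmon distances
\[
\Su=\int_{s_r}^{s_\ell}\sqrt V\,ds,\qquad \Sd=\int_{s_\ell}^{s_r+2L}\sqrt V\,ds,\qquad \mathsf S=\min(\Su,\Sd),
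\]
and the amplitudes
\begin{equation}\label{eq:A}
\Au=\exp\Big(-\int_{s_r}^0\frac{(\sqrt V)'-g}{\sqrt V}\,ds\Big),\qquad
\Ad=\exp\Big(-\int_{s_\ell}^L\frac{(\sqrt V)'-g}{\sqrt V}\,ds\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the two lowest eigenvalues of $\mathcal P_h$ satisfy
\[
\lambda_2(h)-\lambda_1(h)=2|w_a(h)|+\cO\big(h^{15/8}e^{-\mathsf S/h^{1/4}}\big)\qquad(h\to0_+),
\]
where
\begin{multline*}
w_a(h)=\mu''(\zeta)\,h^{13/8}\pi^{-1/2}g^{1/2}\\
\times\Big(\Au\sqrt{V(0)}\,e^{-\Su/h^{1/4}}e^{iLf_a(h)}+\Ad\sqrt{V(L)}\,e^{-\Sd/h^{1/4}}e^{-iLf_a(h)}\Big),
\end{multline*}
\[
f_a(h)=\frac{\gamma_0}h+\frac{\zeta}{h^{1/2}}-\alpha_0,\qquad \gamma_0=\frac{|\Omega_1|}{|\Gamma|}.
\]
The real constant $\alpha_0$ depends only on $a$ and $\Omega_1$, and is given by \eqref{eq:alpha}.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{FHK}, where the remainder is $o(h^{13/8}e^{-\mathsf S/h^{1/4}})$. In the arXiv version of that paper, the integrand of $\Au$ is printed with $+g$ in place of $-g$. This is a misprint: $(\sqrt V)'(s)\to g$ as $s\downarrow s_r$, so the integral would diverge. The convergent version is \eqref{eq:A}.
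\end{remark}

\section{Reduction to a neighborhood of the edge}\label{sec:red}

\subsection{Area coordinates}
Let $t$ be the signed distance to $\Gamma$, positive in $\Omega_1$, and put
\[
Y=t-\tfrac12k(s)t^2 .
\]
Near $\Gamma$, the pair $(s,Y)$ is a system of coordinates with
\[
dx_1\wedge dx_2=(1-kt)\,ds\wedge dt=ds\wedge dY .
\]
The form $\mathbf A\cdot dx-(\gamma_0-b(Y)Y)\,ds$ is therefore closed. Its integral over $\Gamma$ is $|\Omega_1|-2L\gamma_0=0$, so it is exact. After a change of gauge, the quadratic form of $\mathcal P_h$ near $\Gamma$ is thus
\begin{equation}\label{eq:form0}
\iint G_0\,\mathcal Du\cdot\overline{\mathcal Du}\;ds\,dY,\qquad \mathcal D=\big(hD_s-\gamma_0+b(Y)Y,\;hD_Y\big).
\end{equation}
Here $G_0$ is the Gram matrix of $(\nabla s,\nabla Y)$. With $\mathfrak m=(1-kt)^2=1-2kY$ and $\mathfrak q=\frac12k't^2$,
\[
G_0=\begin{pmatrix}1/\mathfrak m&-\mathfrak q/\mathfrak m\\-\mathfrak q/\mathfrak m&\mathfrak m+\mathfrak q^2/\mathfrak m\end{pmatrix}.
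\]

Take a cut-off $0\leq\chi_0\leq1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For small $\delta>0$, extend the metric to all $Y\in\R$ by
\[
G=\mathrm{Id}+\chi_0(Y/\delta)(G_0-\mathrm{Id}).
\]
This real symmetric matrix is smooth and independent of $h$. Its diagonal entries are even in $s$ and the others are odd. Moreover
\begin{equation}\label{eq:G}
|G-\mathrm{Id}|\leq C_0\min(|Y|,\delta),\qquad
G=\mathrm{Id}+2kY\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\cO(Y^2),
\end{equation}
with $C_0$ independent of $\delta$. Let $\beta'=(\beta+|a|)/2$. We require $(1-C_0\delta)|a|>\beta'$. One more smallness condition on $\delta$, independent of $h$, is imposed in Proposition~\ref{prop:lb}.

Let $\tilde{\mathcal P}_h$ be the operator on the cylinder $(\R/2L\Z)\times\R$ defined by the form \eqref{eq:form0} with $G$ in place of $G_0$. We write $\lambda_n(\cdot)$ for min-max values.

\begin{lemma}\label{lem:red}
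Let $P,P'$ be the operators $\mathcal P_h,\tilde{\mathcal P}_h$ in either order, and fix $n$. If $\lambda_n(P)\leq\beta'h$, then $\lambda_n(P')\leq\lambda_n(P)+Ce^{-\kappa/\sqrt h}$.
\end{lemma}

\begin{proof}
By Persson's theorem \cite{Pe}, the essential spectrum of $P$ lies in $[|a|h,\infty)$. So $\lambda_1(P),\dots,\lambda_n(P)$ are eigenvalues. Let $u$ be a corresponding normalized eigenfunction, and let $Q_P$ be the form of $P$.

On each side of the edge, the commutator of the two magnetic derivatives is a constant of modulus at least $|a|h$. Hence $Q_P(v)\geq(1-C_0\delta)|a|h\|v\|^2$ whenever $v$ vanishes on the edge. Apply this to $v=Fu$, where
\[
F=e^{\kappa_0\min(|Y|,\delta)/\sqrt h}-1
\]
is extended by a constant outside the tube $\{|Y|<\delta\}$. Agmon's identity gives
\[
(1-C_0\delta)|a|h\|Fu\|^2\leq Q_P(Fu)\leq\beta'h\|Fu\|^2+C\kappa_0^2h\|(F+1)u\|^2 .
\]
For small $\kappa_0$ this yields $\|Fu\|\leq C$. So $u$ has norm $\cO(e^{-\kappa/\sqrt h})$ outside $\{|Y|<\delta/4\}$.

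Let $\chi=\chi_0(2Y/\delta)$, and let $u$ now be any normalized combination of the first $n$ eigenfunctions. The two forms agree on $\chi u$. Up to errors $\cO(e^{-\kappa/\sqrt h})$, we have $\|\chi u\|=1$ and
\[
Q_P(\chi u)=\Re\langle Pu,\chi^2u\rangle\leq\lambda_n(P).
\]
The min-max principle concludes the proof.
\end{proof}

\subsection{The rescaled operator}
Put
\[
\eps=h^{1/4},\qquad Y=\eps^2y,\qquad \omega=\gamma_0/h+\zeta/h^{1/2},
\]
and factor $e^{i\omega s}$ out of all functions. Then $\tilde{\mathcal P}_h$ becomes $h\cN$, where
\[
\cN=\Pi\cdot G(s,\eps^2y)\,\Pi,\qquad \Pi=(\eps^2D_s+X,\;D_y).
\]
This operator acts on functions satisfying
\begin{equation}\label{eq:quasi}
u(s+2L,y)=e^{-2iL\omega}u(s,y),
\end{equation}
and norms are taken over one period. Its form is $Q(u,v)=\langle G\Pi u,\Pi v\rangle$, defined on the space $\cV$ of such functions with $u,\Pi u\in L^2$. We write $Q(u)=Q(u,u)$ and $\nu_n=\lambda_n(\cN)$. No constant below depends on $\omega$.

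The antiunitary map $Uu(s,y)=\overline{u(-s,y)}$ preserves \eqref{eq:quasi}. It commutes with $\Pi_1$ and anticommutes with $\Pi_2$. By the parity of $G$, it commutes with $\cN$ and with $\mathsf J:=e_1\cdot G\Pi$, where $e_1=(1,0)$.

For a smooth real function $\chi(s)$, we have $\Pi(\chi u)=\chi\Pi u-i\eps^2\chi'u\,e_1$. Therefore
\begin{equation}\label{eq:comm}
\|[\cN,\chi]u\|\leq C\big(\|u\|_{L^2(\supp\chi'\times\R)}+\|\Pi u\|_{L^2(\supp\chi'\times\R)}\big).
\end{equation}

\subsection{A lower bound}
We split $v\in\cV$ as $v=f(s)\phi(y)+v^\perp$, with $f=\langle v,\phi\rangle_y$. Since
\[
\eps^2D_sf=\langle\Pi_1v,\phi\rangle_y-\langle v,X\phi\rangle_y,
\]
the function $f$ is in $H^1$. Set
\[
[v]^2=\|\eps^2f'\|^2+\|v^\perp\|^2+\|\Pi v^\perp\|^2 .
\]
With $\Pi^0=(X,D_y)$, we have
\begin{equation}\label{eq:split}
\Pi v=f\,\Pi^0\phi+\mathbf r(v),\qquad \|\mathbf r(v)\|^2\leq2[v]^2 .
\end{equation}

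Functions satisfying \eqref{eq:quasi} have Fourier series in the modes $e^{i\xi s/\eps^2}$, with $\xi\in\eps^2(\frac\pi L\Z-\omega)$. Given $\xi_0>0$, let $f_\lo$ be the part of $f$ with $|\xi|\leq\xi_0$, and let $f_\hi=f-f_\lo$. Finally, put
\[
E_\eps=\beta+Mk_{\max}\eps^2 .
\]

\begin{proposition}\label{prop:lb}
If $\delta$ is small enough, there are $\xi_0,c_0>0$ such that, for all $v\in\cV$,
\begin{equation}\label{eq:lb}
Q(v)-E_\eps\|v\|^2\geq c_0[v]^2+c\,\eps^2\Big(\tfrac12\|\eps f_\lo'\|^2+\int V|f|^2\,ds\Big)-C\eps^4\|f\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: one Fourier mode.} For a function $v=f\phi+v^\perp$ of $y$ alone, put
\begin{align*}
q_\xi(v)&=\|v'\|^2+\|(X+\xi)v\|^2-\beta\|v\|^2,\\
\|v\|_\xi^2&=\|v'\|^2+\|(X+\xi)v\|^2+\|v\|^2 .
\end{align*}
We claim that there are $\xi_0,c_1>0$ such that, for all $\xi\in\R$,
\begin{equation}\label{eq:mode}
q_\xi(v)\geq c_1\big(\xi^2|f|^2+\|v^\perp\|_\xi^2\big)+\tfrac c2\,\mathbf 1_{|\xi|\leq\xi_0}\,\xi^2|f|^2 .
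\end{equation}

By \eqref{eq:flat},
\[
q_\xi(v)=\xi^2|f|^2+4\xi\Re\big(f\langle H\psi,v^\perp\rangle_y\big)+q_\xi(v^\perp),
\]
and $|\langle H\psi,v^\perp\rangle_y|^2\leq Jq_0(v^\perp)$ by the Cauchy--Schwarz inequality. On $\phi^\perp$, the form $q_0$ is equivalent to $\|\cdot\|_\xi^2$, uniformly for $|\xi|\leq1$. Hence $q_\xi(v^\perp)\geq(1-C|\xi|)q_0(v^\perp)$ for such $\xi$. Since $c=1-4J>0$, we can choose $\theta\in(0,1)$ with $1-4J/\theta=3c/4$. Then
\[
q_\xi(v)\geq\tfrac{3c}4\,\xi^2|f|^2+(1-\theta-C|\xi|)\,q_0(v^\perp).
\]
This proves \eqref{eq:mode} for $|\xi|\leq\xi_0$, if $\xi_0$ is small.

For $|\xi|>\xi_0$, Theorem~\ref{thm:AK} shows that $\mu(\zeta+\xi)-\beta$ is bounded below by a positive constant. So $q_\xi(v)\geq\kappa\|v\|_\xi^2$. Also $\xi f=\langle(X+\xi)v,\phi\rangle_y-\langle v,X\phi\rangle_y$, which gives $(1+|\xi|)|f|\leq C\|v\|_\xi$. Hence $\|v^\perp\|_\xi\leq C\|v\|_\xi$, and \eqref{eq:mode} follows.

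\emph{Step 2: the curvature.} Summing \eqref{eq:mode} over the modes of $v\in\cV$, we get
\[
\|\Pi v\|^2-\beta\|v\|^2\geq c_1[v]^2+\tfrac c2\|\eps^2f_\lo'\|^2 .
\]
Next, insert \eqref{eq:split} in $Q(v)-\|\Pi v\|^2=\langle(G-\mathrm{Id})\Pi v,\Pi v\rangle$. By \eqref{eq:G}, \eqref{eq:M} and the decay of $\phi$,
\[
Q(v)-\|\Pi v\|^2\geq\eps^2M\int k|f|^2\,ds-C\eps^4\|f\|^2-C\eps^2\|f\|[v]-2C_0\delta[v]^2 .
\]
We fix $\delta$ with $2C_0\delta\leq c_1/4$, and bound $C\eps^2\|f\|[v]$ by $\frac{c_1}4[v]^2+C\eps^4\|f\|^2$. Since $M(k-k_{\max})=cV$ and $0\leq\|v\|^2-\|f\|^2\leq[v]^2$, we obtain \eqref{eq:lb} with $c_0=c_1/4$.
\end{proof}

\section{Single well and WKB construction}\label{sec:WKB}

\subsection{The right well operator}
Fix $\eta>0$ with $4\eta<\min(s_\ell,L-s_\ell)$, and let
\[
I_j=(-L-j\eta,\,j\eta)\quad(1\leq j\leq4),\qquad I=I_4 .
\]
These intervals are slightly larger than the right half $[-L,0]$ of the edge. They are shorter than $2L$, and $s_r$ is the only zero of $V$ in $\overline I$. For $j=1,2,3$, fix $\chi_j\in C_c^\infty(I_{j+1};[0,1])$ equal to $1$ on $I_j$.

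Let $\cN_r$ be the Dirichlet realization of $\cN$ on $I\times\R$. We regard its form domain $\cV_r$ as a subspace of $\cV$, extending functions by zero and then by \eqref{eq:quasi}.

\begin{lemma}\label{lem:gap}
Both $\nu_3$ and $\lambda_2(\cN_r)$ are at least $E_\eps+\frac43cg\,\eps^3$.
\end{lemma}

\begin{proof}
For $\cN$, let $n=3$ and $\tilde V=V$. For $\cN_r$, let $n=2$, and let $\tilde V$ be $V$ plus a smooth bump that is positive at $s_\ell$, nonnegative, and zero on $I+2L\Z$. In both cases, $V$ may be replaced by $\tilde V$ in \eqref{eq:lb}.

The potential $\tilde V$ has $n-1$ zeros in $[-L,L]$. They are interior points, and $\tilde V''=2g^2$ at each. By the harmonic approximation \cite{Si}, the $n$-th eigenvalue of $\eps^2D_s^2+\tilde V$ on $(-L,L)$ with Neumann conditions is $3g\eps+o(\eps)$. (This follows by localization at scale $\eps^{2/5}$, in which the end points play no role.)

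Restrict $v$ to the subspace, of codimension at most $n-1$, on which $f_\lo$ is orthogonal to the first $n-1$ Neumann eigenfunctions. We have $|f|^2\geq\frac12|f_\lo|^2-|f_\hi|^2$ and $\xi_0\|f_\hi\|\leq[v]$. So \eqref{eq:lb} gives
\[
Q(v)-E_\eps\|v\|^2\geq\tfrac{c_0}2[v]^2+\big(\tfrac32-o(1)\big)cg\,\eps^3\|f_\lo\|^2 .
\]
Since $\|v\|^2\leq\|f_\lo\|^2+C[v]^2$, the min-max principle applies.
\end{proof}

\subsection{WKB expansions}
On $\overline I$, let
\[
\Phi(s)=\Big|\int_{s_r}^s\sqrt V\Big| .
\]
This function is smooth and satisfies $\Phi'^2=V$ and $\Phi''(s_r)=g$. Also $\Phi(0)=\Su/2$ and $\Phi(-L)=\Sd/2$. Define the real, even, $2L$-periodic function $\alpha$ and its mean $\alpha_0$ by
\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha=\frac2c\Big(\big(\langle yX\phi,\phi\rangle_y-\langle W\phi,\psi\rangle_y\big)\,k-2\langle X\psi,\psi\rangle_y\,V\Big),\\
\alpha_0=\frac1L\int_{-L}^0\alpha\,ds .
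\end{gathered}
\end{equation}
Finally, let
\begin{equation}\label{eq:f0}
f_0(s)=\Big(\frac g\pi\Big)^{1/4}\exp\Big(-\int_{s_r}^s\Big(\frac{\Phi''-g}{2\Phi'}+i\alpha\Big)\Big).
\end{equation}
This function is smooth and does not vanish on $\overline I$.

\begin{proposition}\label{prop:WKB}
There are numbers $z_j\in\mathbb C$ and functions $\Psi_j(s,y)$, each a finite sum of products of an element of $C^\infty(\overline I)$ and an element of $\mathcal S$, with the following properties. First,
\[
\Psi_0=f_0\phi,\qquad \Psi_1=f_1\phi-2i\Phi'f_0\psi
\]
for some $f_1\in C^\infty(\overline I)$. Second, for every $m\geq4$, the quantities
\[
\Psi=\eps^{-1/4}e^{-\Phi/\eps}\sum_{j=0}^m\eps^j\Psi_j,\qquad z=E_\eps+cg\,\eps^3+\sum_{j=4}^mz_j\eps^j
\]
satisfy $\|e^{\Phi/\eps}(\cN-z)\Psi\|_{L^2(I\times\R)}=\cO(\eps^m)$.
\end{proposition}

\begin{proof}
Conjugation by $e^{\Phi/\eps}$ replaces $\Pi_1$ by $X+i\eps\Phi'+\eps^2D_s$. Expanding $G(s,\eps^2y)$ by Taylor's formula, we get $e^{\Phi/\eps}\cN e^{-\Phi/\eps}\sim\sum_j\eps^j\mathcal L_j$, with
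\begin{align*}
\mathcal L_0&=H+\beta,&\mathcal L_1&=2i\Phi'X,\\
\mathcal L_2&=2XD_s-V+kW,&\mathcal L_3&=2\Phi'\partial_s+\Phi''+4ik\Phi'yX .
\end{align*}
Since $X$ is continuous, no $\mathcal L_j$ creates a Dirac mass at $y=0$ when acting on $\mathcal S$. By the appendix, $\mathfrak R\mathcal L_j$ preserves the class of functions in the statement. The Taylor remainders grow polynomially in $y$, which is harmless on $\mathcal S$. So it suffices to solve the eigenvalue equation in formal series.

\emph{Elimination of $y$.} Let $T_0f=f\phi$ and $\Lambda_0=\beta$. For $j\geq1$, define recursively
\[
\Lambda_jf=\sum_{l=1}^j\langle\mathcal L_lT_{j-l}f,\phi\rangle_y,\qquad
T_jf=\mathfrak R\sum_{l=1}^j(T_{j-l}\Lambda_l-\mathcal L_lT_{j-l})f .
\]
The first formula says that the argument of $\mathfrak R$ is orthogonal to $\phi$. Hence the formal series $\mathcal L=\sum\eps^j\mathcal L_j$, $T=\sum\eps^jT_j$ and $\Lambda=\sum\eps^j\Lambda_j$ satisfy $\mathcal LT=T\Lambda$. From \eqref{eq:flat} and \eqref{eq:M},
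\begin{align*}
\Lambda_1&=0,& T_1f&=-2i\Phi'f\psi,\\
\Lambda_2&=Mk-(1-4J)V=Mk_{\max},& T_2f&=-2(D_sf)\psi-f\,\mathfrak R(kW\phi+4VX\psi).
\end{align*}
The three terms of $\Lambda_3f$ are
\begin{align*}
\langle\mathcal L_3T_0f,\phi\rangle_y&=2\Phi'f'+\Phi''f+4i\Phi'k\langle yX\phi,\phi\rangle_yf,\\
\langle\mathcal L_2T_1f,\phi\rangle_y&=-4J(\Phi'f)'-2i\Phi'k\langle W\phi,\psi\rangle_yf,\\
\langle\mathcal L_1T_2f,\phi\rangle_y&=-4J\Phi'f'-2i\Phi'\big(k\langle W\phi,\psi\rangle_y+4V\langle X\psi,\psi\rangle_y\big)f .
\end{align*}
Their sum gives $\Lambda_3=c\big(2\Phi'(\partial_s+i\alpha)+\Phi''\big)$.

\emph{Transport equations.} It remains to solve $\Lambda f=zf$ with $f=\sum\eps^jf_j$, that is,
\[
(\Lambda_3-cg)f_n=F_n:=\sum_{j=1}^n(z_{3+j}-\Lambda_{3+j})f_{n-j}\qquad(n\geq0).
\]
The function \eqref{eq:f0} solves the equation for $n=0$. For $n\geq1$, we choose $z_{3+n}$ so that $F_n(s_r)=0$, which is possible because $f_0(s_r)\neq0$. Then
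\[
f_n=f_0\int_{s_r}^s\frac{F_n}{2c\,\Phi'f_0}
\]
is a smooth solution. We take for $\Psi_j$ the coefficients of $Tf$.
\end{proof}

\section{Optimal tangential Agmon estimates}\label{sec:Agmon}

\subsection{A weighted estimate}
We use the following modification of $\Phi$ on $\overline I$:
\[
\rho(s)=\int_{s_r}^s\chi_2\,\Phi'\,\frac V{V+8g\eps},\qquad p=\rho' .
\]
Since $\Phi'V'=2V\Phi''$, the functions $p$ and $p'$ are bounded uniformly in $\eps$. Also
\begin{equation}\label{eq:sub}
V-p^2\geq\frac{8g\eps V}{V+8g\eps},\qquad 0\leq\rho\leq\Phi .
\end{equation}
On $\overline I$, the potential $V$ is comparable to $(s-s_r)^2$. It follows that $\rho\leq C\eps$ where $V\leq8g\eps$. It also follows that, for some constant $C_1$,
\begin{equation}\label{eq:loss}
\Phi-\rho\leq C_1\eps|\log\eps|\quad\text{on }I_2,\qquad \Phi-\rho\geq\kappa\quad\text{on }I\setminus I_3 .
\end{equation}
The last inequality holds because $\chi_2$ vanishes near the ends of $I_3$.

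\begin{theorem}\label{thm:Agmon}
For all real $z$ with $|z-E_\eps|\leq2cg\,\eps^3$ and all $u\in\operatorname{Dom}(\cN_r)$,
\[
\|e^{\rho/\eps}u\|+\|e^{\rho/\eps}\Pi u\|\leq C\big(\eps^{-3}\|e^{\rho/\eps}(\cN_r-z)u\|+\|u\|\big).
\]
\end{theorem}

\begin{proof}
Put
\[
v=e^{\rho/\eps}u,\qquad f=\langle v,\phi\rangle_y,\qquad n=2i\eps pf\psi,\qquad w=v+n .
\]
Then $n,w\in\cV_r$ and $\langle w,\phi\rangle_y=f$. Agmon's method would test the equation against $e^{\rho/\eps}v=e^{\rho/\eps}(w-n)$. We test it against $e^{\rho/\eps}(w+n)$.

Let
\[
Z_1=\Pi w-i\eps pn\,e_1,\qquad Z_2=\Pi n-i\eps pw\,e_1 .
\]
Since $e^{\pm\rho/\eps}\Pi e^{\mp\rho/\eps}=\Pi\pm i\eps p\,e_1$, we have
\[
\Pi u=e^{-\rho/\eps}(Z_1-Z_2),\qquad \Pi\big(e^{\rho/\eps}(w+n)\big)=e^{\rho/\eps}(Z_1+Z_2).
\]
As $G$ is symmetric, this gives the exact identity
\begin{equation}\label{eq:squares}
\Re\big\langle e^{\rho/\eps}(\cN_r-z)u,\,w+n\big\rangle
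=\langle GZ_1,Z_1\rangle-\langle GZ_2,Z_2\rangle-z\|w\|^2+z\|n\|^2 .
\end{equation}

Let $\approx$ denote equality up to $\cO(\eps^2[w]^2+\eps^2[w]\|f\|+\eps^4\|f\|^2)$. We use that $G$ is bounded, and that $G-\mathrm{Id}=\cO(\eps^2|y|)$ costs a factor $\eps^2$ on rapidly decreasing functions of $y$.

First, $Z_1=\Pi w+2\eps^2p^2f\psi\,e_1$. By \eqref{eq:split} and $\langle X\phi,\psi\rangle_y=J$,
\[
\langle GZ_1,Z_1\rangle\approx Q(w)+4J\eps^2\|pf\|^2 .
\]
Second,
\[
Z_2=i\eps pf\,(2\Pi^0\psi-\phi\,e_1)+i\eps\big(2\eps^2D_s(pf)\,\psi-pw^\perp\big)e_1,
\]
and the last term has norm $\cO(\eps[w]+\eps^3\|f\|)$. By \eqref{eq:flat},
\[
\|2\Pi^0\psi-\phi\,e_1\|_y^2=4\big(J+\beta\|\psi\|_y^2\big)-4J+1=1+4\beta\|\psi\|_y^2 .
\]
Since $z=\beta+\cO(\eps^2)$, it follows that
\[
\langle GZ_2,Z_2\rangle-z\|n\|^2\approx\eps^2\|pf\|^2 .
\]
Recalling that $1-4J=c$, we conclude that the right side of \eqref{eq:squares} is
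\[
\approx Q(w)-z\|w\|^2-c\,\eps^2\|pf\|^2 .
\]

We now apply Proposition~\ref{prop:lb} to $w$ and absorb the errors. The right side of \eqref{eq:squares} is then at least
\[
\tfrac{c_0}2[w]^2+c\,\eps^2\int(V-p^2-3g\eps)|f|^2\,ds .
\]
By \eqref{eq:sub}, we have $V-p^2-3g\eps\geq g\eps-4g\eps\,\mathbf 1_{V\leq8g\eps}$. On the set $\{V\leq8g\eps\}$ the weight $e^{\rho/\eps}$ is bounded, so the integral of $|f|^2$ over this set is at most $C\|u\|^2$.

Put $\mathsf N=\|f\|+[w]$. Since $\|w+n\|\leq C\mathsf N$, we have shown that
\[
\eps^3\mathsf N^2\leq C\|e^{\rho/\eps}(\cN_r-z)u\|\,\mathsf N+C\eps^3\|u\|^2 .
\]
Finally, $\|v\|+\|Z_1-Z_2\|\leq C\mathsf N$, and the theorem follows.
\end{proof}

\subsection{Application to the ground state}
Write $\phi_\eps=\phi-2i\eps\Phi'\psi$ and $F=f_0+\eps f_1$.

\begin{proposition}\label{prop:gs}
The operator $\cN_r$ has an eigenvalue $\nu_r=E_\eps+cg\,\eps^3+\cO(\eps^4)$, with an eigenfunction $u_r$ such that $\|u_r\|=1+\cO(\eps)$ and, in $L^2(I_2\times\R)$,
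\begin{equation}\label{eq:gs}
\begin{aligned}
\eps^{1/4}e^{\Phi/\eps}u_r&=F\phi_\eps+\cO(\eps^2),\\
\eps^{1/4}e^{\Phi/\eps}\,\mathsf Ju_r&=F\,(X+i\eps\Phi')\phi_\eps+\cO(\eps^2),\\
\eps^{1/4}e^{\Phi/\eps}\,\Pi u_r&=\cO(1).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Take $\Psi$ and $z$ from Proposition~\ref{prop:WKB}, with $m\geq C_1+6$. The function $\tilde\Psi=\chi_3\Psi$ belongs to $\operatorname{Dom}(\cN_r)$, and $\|\tilde\Psi\|=1+\cO(\eps)$ by Laplace's method. By \eqref{eq:comm} and \eqref{eq:loss}, the cut-off produces an exponentially small weighted error. Hence
\[
\|(\cN_r-z)\tilde\Psi\|\leq\|e^{\rho/\eps}(\cN_r-z)\tilde\Psi\|=\cO(\eps^m).
\]

By the spectral theorem and Lemma~\ref{lem:gap}, the bottom of the spectrum of $\cN_r$ is a simple eigenvalue $\nu_r=z+\cO(\eps^m)$. Moreover, the projection $u_r$ of $\tilde\Psi$ on its eigenspace satisfies $\|\tilde\Psi-u_r\|=\cO(\eps^{m-3})$.

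Apply Theorem~\ref{thm:Agmon} to $u=\tilde\Psi-u_r$, with spectral parameter $\nu_r$. We have $(\cN_r-\nu_r)u=(\cN_r-\nu_r)\tilde\Psi$, whose weighted norm is $\cO(\eps^{m-1/4})$. Therefore
\[
\|e^{\rho/\eps}u\|+\|e^{\rho/\eps}\Pi u\|=\cO(\eps^{m-4}).
\]
By \eqref{eq:loss}, the functions $e^{\Phi/\eps}u$ and $e^{\Phi/\eps}\Pi u$ are $\cO(\eps^2)$ in $L^2(I_2\times\R)$. So it suffices to check \eqref{eq:gs} for $\Psi$. This follows from the formulas for $\Psi_0$ and $\Psi_1$, and from \eqref{eq:G}.
\end{proof}

\section{Interaction matrix and tunneling}\label{sec:IM}

Let $u_1=\chi_1u_r$, extended by \eqref{eq:quasi}, and let $u_2=Uu_1$. Both functions lie in $\operatorname{Dom}(\cN)$. We set
\[
\mathsf w=\langle(\cN-\nu_r)u_1,u_2\rangle .
\]

\subsection{Reduction to a matrix}
The support of $\chi_1'$ is disjoint from $[-L,0]$. So $\Phi\geq\mathsf S/2+2\kappa$ on it, for some $\kappa>0$. Put $\tau=e^{-(\mathsf S/2+\kappa)/\eps}$. Since $(\cN-\nu_r)u_1=[\cN,\chi_1]u_r$, we deduce from \eqref{eq:comm}, Proposition~\ref{prop:gs} and the symmetry that
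\begin{gather*}
\|(\cN-\nu_r)u_j\|=\cO(\tau),\qquad \langle(\cN-\nu_r)u_j,u_j\rangle=\cO(\tau^2),\\
\langle u_i,u_j\rangle=\delta_{ij}+\cO(\eps).
\end{gather*}

By the min-max principle, $\nu_2\leq\nu_r+C\tau$. By Lemma~\ref{lem:gap}, $\nu_3\geq\nu_r+cg\,\eps^3/4$. Thus $\nu_1$ and $\nu_2$ are eigenvalues, and their spectral projection $\mathsf P$ has rank two and satisfies $\|(1-\mathsf P)u_j\|=\cO(\eps^{-3}\tau)$. The vectors $\mathsf Pu_1,\mathsf Pu_2$ therefore have Gram matrix $\mathrm{Id}+\cO(\eps)$, and
\[
\Big(\langle(\cN-\nu_r)\mathsf Pu_i,\mathsf Pu_j\rangle\Big)_{i,j}
=\Big(\langle(\cN-\nu_r)u_i,\mathsf Pu_j\rangle\Big)_{i,j}
=\begin{pmatrix}0&\mathsf w\\\overline{\mathsf w}&0\end{pmatrix}+\cO(\eps^{-3}\tau^2).
\]
After orthonormalization, we obtain
\begin{equation}\label{eq:gap}
\nu_2-\nu_1=2|\mathsf w|+\cO\big(\eps|\mathsf w|+\eps^{-3}\tau^2\big).
\end{equation}

\subsection{The interaction term}
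Testing the equation for $u_r$ against $\chi_1u_2\in\cV_r$, we find
\[
\mathsf w=Q(\chi_1u_r,u_2)-Q(u_r,\chi_1u_2)
=-i\eps^2\iint\chi_1'\,\big(u_r\,\overline{\mathsf Ju_2}+(\mathsf Ju_r)\,\overline{u_2}\big)\,ds\,dy .
\]
The support of $\chi_1'$ has an upper part, in $[\eta,2\eta)$, and a lower part, in $(-L-2\eta,-L-\eta]$. Define
\[
(s^*,\sigma,\mathsf S_*)=\begin{cases}(-s,\;1,\;\Su)&\text{on the upper part,}\\(-2L-s,\;e^{-2iL\omega},\;\Sd)&\text{on the lower part.}\end{cases}
\]
Then $s^*\in I_1$. By \eqref{eq:quasi} and $U\mathsf J=\mathsf JU$,
\[
\overline{u_2(s,y)}=\sigma\,u_r(s^*,y),\qquad \overline{\mathsf Ju_2(s,y)}=\sigma\,\mathsf Ju_r(s^*,y).
\]
The symmetry of $V$ gives $\Phi(s)+\Phi(s^*)=\mathsf S_*$ and $\Phi'(s^*)=\Phi'(s)$. In particular, $\phi_\eps$ is the same function of $y$ at $s$ and at $s^*$. By \eqref{eq:flat},
\[
\int_\R(X+i\eps\Phi')\,\phi_\eps^2\,dy=i\eps\Phi'(1-4J)+\cO(\eps^2)=i\eps c\,\Phi'+\cO(\eps^2).
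\]
Inserting \eqref{eq:gs}, we arrive at
\[
\mathsf w=2c\,\eps^{5/2}\int\chi_1'(s)\,\sigma\,e^{-\mathsf S_*/\eps}\,\Phi'(s)f_0(s)f_0(s^*)\,ds+\cO\big(\eps^{7/2}e^{-\mathsf S/\eps}\big).
\]

The product $\Phi'(s)f_0(s)f_0(s^*)$ is constant on $\{|s|<2\eta\}$, where $s^*=-s$, and on $\{|s+L|<2\eta\}$, where $s^*=-2L-s$. Indeed, $\Phi''(s^*)=-\Phi''(s)$ and $\alpha(s^*)=\alpha(s)$, so by \eqref{eq:f0} its logarithmic derivative is
\[
\frac{\Phi''}{\Phi'}-\Big(\frac{\Phi''-g}{2\Phi'}+i\alpha\Big)+\Big(\frac{-\Phi''-g}{2\Phi'}+i\alpha\Big)=0 .
\]
We evaluate the product at $s=0$ and $s=-L$, where $\Phi'$ equals $\sqrt{V(0)}$ and $-\sqrt{V(L)}$ respectively. The integral of $\chi_1'$ is $-1$ over the upper part and $+1$ over the lower part. Hence
\begin{multline*}
\mathsf w=-2c\,\eps^{5/2}\Big(\sqrt{V(0)}\,f_0(0)^2e^{-\Su/\eps}+e^{-2iL\omega}\sqrt{V(L)}\,f_0(-L)^2e^{-\Sd/\eps}\Big)\\
+\cO\big(\eps^{7/2}e^{-\mathsf S/\eps}\big).
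\end{multline*}

Let $\vartheta=2\int_{s_r}^0\alpha\,ds$. From \eqref{eq:f0} and \eqref{eq:A}, with the substitution $s\to-s$ in the second case,
\[
f_0(0)^2=(g/\pi)^{1/2}\Au\,e^{-i\vartheta},\qquad f_0(-L)^2=(g/\pi)^{1/2}\Ad\,e^{-i\vartheta}e^{2iL\alpha_0}.
\]
Now $\omega-\alpha_0=f_a(h)$, $2c=\mu''(\zeta)$ and $h\,\eps^{5/2}=h^{13/8}$. Therefore
\begin{equation}\label{eq:w}
h\,|\mathsf w|=|w_a(h)|+\cO\big(h^{15/8}e^{-\mathsf S/h^{1/4}}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\lambda_n(\tilde{\mathcal P}_h)=h\nu_n$ and $\nu_2\leq\beta+o(1)$. Lemma~\ref{lem:red}, applied first with $P=\tilde{\mathcal P}_h$ and then with $P=\mathcal P_h$, gives
\[
\lambda_n(h)=h\nu_n+\cO(e^{-\kappa/\sqrt h})\qquad(n=1,2).
\]
Since $\eps^{-3}\tau^2=\cO(\eps^{7/2}e^{-\mathsf S/\eps})$, the theorem follows from \eqref{eq:gap} and \eqref{eq:w}.
\end{proof}

\section{Conclusion and open problems}

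The tangential estimate uses little about the normal operator: a simple, rapidly decreasing ground state, and a band function with a unique non-degenerate minimum that is not approached at infinity. We therefore expect the same test function to work for the Neumann problem of \cite{BHR} and for the vanishing fields of \cite{Ab}, but we have not written out these cases.

The corrector $n$ is only of first order. This is enough here because the complex shift $i\eps\rho'$ of the frequency is small. It would be interesting to find a substitute when the shift is of order one.

\appendix
\section{The flat model: decay and one moment}

\subsection*{Decay}
Suppose that $u\in\operatorname{Dom}(H)$ and that $Hu$ is of Schwartz class on each closed half-line. Test the equation against $\min(1+y^2,R)^nu$ and let $R\to\infty$. Since $X^2\to\infty$ as $|y|\to\infty$, this shows that $y^nu$ and $y^nu'$ are in $L^2$ for all $n$. The equation then controls the higher derivatives on each half-line, and $u\in H^2_{\rm loc}\subset C^1$. Thus $u\in\mathcal S$. In particular $\phi\in\mathcal S$, and $\mathfrak R$ maps piecewise Schwartz functions into $\mathcal S$.

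\subsection*{Proof of \eqref{eq:M}}
We use the method of moments from \cite{BS,AK}. Multiplying $H\phi=0$ by $y\phi$ and integrating gives $\int y\phi'^2=\int y(\beta-X^2)\phi^2$. Hence
\[
\langle W\phi,\phi\rangle_y=\int_\R(4yX^2-2\beta y)\,\phi^2\,dy .
\]
Let $\mathcal E=\phi'^2-(X^2-\beta)\phi^2$, which is continuous. On each half-line, for a polynomial $P$ of degree at most two,
\begin{equation}\label{eq:virial}
\big(P\mathcal E-P'\phi\phi'+\tfrac12P''\phi^2\big)'=-2\big(bPX+P'(X^2-\beta)\big)\phi^2 .
\end{equation}

With $P=1$, we get $\mathcal E(0)=2\int_0^\infty X\phi^2=-2a\int_{-\infty}^0X\phi^2$. The two integrals add up to zero by \eqref{eq:flat}, and $a\neq1$. So both vanish, and $\mathcal E(0)=0$.

Now take $P=(\frac23X^2-\zeta X)/b^2$ on each half-line. Then $P''=4/3$ and $P'(0^\pm)=\zeta/(3b(0^\pm))$. The right side of \eqref{eq:virial} equals
\[
-\Big(4yX^2-2\beta y-\frac{2\beta}{3b}X\Big)\phi^2,
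\]
and its last term integrates to zero on each half-line. Integrating \eqref{eq:virial} over both half-lines, we find
\[
\langle W\phi,\phi\rangle_y=\big(P'(0^-)-P'(0^+)\big)\phi(0)\phi'(0)=M .
\]

\begin{thebibliography}{99}

\bibitem{Ab} K. Abou Alfa. Tunneling effect in two dimensions with vanishing magnetic fields. arXiv:2212.04289.

\bibitem{AHK} W. Assaad, B. Helffer, A. Kachmar. Semiclassical eigenvalue estimates under magnetic steps. \emph{Anal. PDE} 17 (2024), 535--585.

\bibitem{AK} W. Assaad, A. Kachmar. Lowest energy band function for magnetic steps. \emph{J. Spectr. Theory} 12 (2022). arXiv:2012.13794.

\bibitem{BS} A. Bernoff, P. Sternberg. Onset of superconductivity in decreasing fields for general domains. \emph{J. Math. Phys.} 39 (1998), 1272--1284.

\bibitem{BHRwkb} V. Bonnaillie-No\"el, F. H\'erau, N. Raymond. Magnetic WKB constructions. \emph{Arch. Ration. Mech. Anal.} 221 (2016), 817--891.

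\bibitem{BHR} V. Bonnaillie-No\"el, F. H\'erau, N. Raymond. Purely magnetic tunneling effect in two dimensions. \emph{Invent. Math.} 227 (2022), 727--793. arXiv:1912.04035.

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367 (2015), 3807--3828.

\bibitem{DR} A. Duraffour, N. Raymond. An example of accurate microlocal tunneling in one dimension. arXiv:2407.03747.

\bibitem{Ev} L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{FH} S. Fournais, B. Helffer. Accurate eigenvalue asymptotics for the magnetic Neumann Laplacian. \emph{Ann. Inst. Fourier} 56 (2006), 1--67.

\bibitem{FHK} S. Fournais, B. Helffer, A. Kachmar. Tunneling effect induced by a curved magnetic edge. In \emph{The Physics and Mathematics of Elliott Lieb}, EMS Press, 2022. arXiv:2201.13423.

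\bibitem{FHKR} S. Fournais, B. Helffer, A. Kachmar, N. Raymond. Effective operators on an attractive magnetic edge. \emph{J. \'Ec. polytech. Math.} 10 (2023), 917--944.

\bibitem{HKS} B. Helffer, A. Kachmar, M. Persson Sundqvist. Flux and symmetry effects on quantum tunneling. arXiv:2307.06712.

\bibitem{HM} B. Helffer, A. Morame. Magnetic bottles in connection with superconductivity. \emph{J. Funct. Anal.} 185 (2001), 604--680.

\bibitem{HS} B. Helffer, J. Sj\"ostrand. Multiple wells in the semi-classical limit I. \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.

\bibitem{Pe} A. Persson. Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator. \emph{Math. Scand.} 8 (1960), 143--153.

\bibitem{Si} B. Simon. Semiclassical analysis of low lying eigenvalues I. \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

\end{thebibliography}

\end{document}
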